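# Sharp invertibility conditions for the localized boundary-domain integral operator of anisotropic acoustic scattering

Claude

*Autonomous unpublished manuscript*

**Summary.** We study the singular localized boundary-domain integral operator that Chkadua, Mikhailov and Natroshvili attached to acoustic scattering by an inhomogeneous anisotropic obstacle. They proved its invertibility for a $C^\infty$ interface, $C^2$ coefficients and a cut-off function with four integrable derivatives and a strictly positive symbol. We prove it when the interface is Lipschitz with normal a multiplier of $H^{1/2}$, the principal coefficients are Lipschitz, and the cut-off has one square integrable derivative and a non-negative symbol. The conditions on the interface and on the cut-off are necessary, and Hölder coefficients do not suffice. In particular, the theorem is false for polyhedra and for some $C^{1,1/2}$ interfaces. A reduced operator, which still solves the scattering problem, is invertible on every Lipschitz obstacle.

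## 1 Introduction

We consider time-harmonic acoustic waves in a homogeneous anisotropic medium containing a bounded, penetrable, inhomogeneous anisotropic obstacle. No explicit fundamental solution is available inside the obstacle. Chkadua, Mikhailov and Natroshvili [1] used a truncated fundamental solution of the Laplacian instead, and obtained a system of *localized boundary-domain integral equations* (LBDIE). Their main result, Theorem 4.1 of [1], is that the associated operator (LBDIO) $\mathbf M$ is invertible at every frequency. It assumes a $C^\infty$ interface, $C^2$ coefficients, and a cut-off function in their class $X^4_+$.

The proof in [1] rests on Wiener–Hopf factorization, as does later work on anisotropic localized equations such as [2]. Lipschitz domains and non-smooth coefficients were treated by Mikhailov [3] for non-localized equations with a scalar coefficient. In the anisotropic case the double layer potential contains an oblique derivative, and the situation is different.

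Our aim is to find the exact assumptions under which the theorem of [1] holds. The results are as follows.

* $\mathbf M$ is invertible under the conditions (S), (C), (A) of Section 2, which concern the surface, the cut-off and the coefficients (Theorem 4.1).
* Among Lipschitz interfaces, (S) describes exactly those on which the theorem holds for all anisotropic media. Likewise, (C) describes exactly the cut-offs for which it holds on all smooth obstacles (Theorem 5.1).
* The LBDIE system with the right-hand sides that arise in scattering is uniquely solvable on every Lipschitz obstacle (Theorems 3.3 and 3.4).

Multiplier conditions such as (S) were introduced into layer potential theory by Maz'ya and Shaposhnikova [4]. The closest predecessor of our necessity result is due to Tolsa [5]. He deduced Besov regularity of the normal from Sobolev regularity of the Beurling transform of a planar domain, assuming a small Lipschitz constant. We follow him in comparing the interface with planes at all scales. We need no smallness, because we combine this comparison with a rigidity lemma from the theory of the obstacle problem. The treatment of rough cut-offs requires an estimate for spherical means of Fourier transforms. For characteristic functions such means are studied in [6] and, recently, in [7]. Our splitting into normal and tangential directions goes back to [6].

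Section 2 formulates the problem. Section 3 factorizes the reduced operator and proves the equivalence theorem. Section 4 proves invertibility of $\mathbf M$, and Section 5 shows that the assumptions are sharp. The two analytic estimates on which these sections depend are proved in the appendices.

## 2 Formulation of the transmission problem

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain with boundary $S$, outward unit normal $n$ and connected exterior $\Omega_1$. For $\omega\in\mathbb R$ put
$$A_2u=\operatorname{div}(\mathbf a\nabla u)+\omega^2\kappa u\ \text{ in }\Omega,\qquad A_1u=\operatorname{div}(\mathbf a_1\nabla u)+\omega^2\kappa_1u\ \text{ in }\Omega_1 .$$
The coefficients $\mathbf a,\kappa\in L^\infty(\Omega)$ are real, and $\mathbf a$ is symmetric and uniformly positive definite. The real symmetric positive definite matrix $\mathbf a_1$ and the number $\kappa_1>0$ are constant. We write $\gamma=\gamma^+$ and $\gamma^-$ for the interior and exterior traces, and $T_q^\pm$ for the canonical co-normal derivatives.

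Let $f_2\in L^2(\Omega)$, $f_1\in L^2_{comp}(\Omega_1)$, $\varphi_0\in H^{1/2}(S)$ and $\psi_0\in H^{-1/2}(S)$. We seek $u_2\in H^1(\Omega)$ and a radiating $u_1\in H^1_{loc}(\overline\Omega_1)$ with
$$A_qu_q=f_q\ \ (q=1,2),\qquad \gamma u_2-\gamma^-u_1=\varphi_0,\qquad T_2^+u_2-T_1^-u_1=\psi_0. \tag{2.1}$$

A *cut-off* is a function $\chi(x)=\breve\chi(|x|)$, where $\breve\chi$ is real, absolutely continuous and compactly supported on $[0,\infty)$, with $\breve\chi(0)=1$. Put
$$m_\chi(\rho)=\int_0^\infty\breve\chi'(t)\cos\rho t\,dt,\qquad \sigma_\chi(\rho)=\frac1\rho\int_0^\infty\breve\chi(t)\sin\rho t\,dt=\frac{1+m_\chi(\rho)}{\rho^2}.$$
The function $\sigma_\chi$ is bounded, and $m_\chi(\rho)\to0$ as $\rho\to\infty$. The class $X_+^4$ used in [1] requires $\breve\chi\in W^4_1(0,\infty)$ and $\sigma_\chi>0$. Our conditions are:

* **(S)** Multiplication by the components of $n$ is bounded in $H^{1/2}(S)$.
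* **(C)** $\breve\chi'\in L^2(0,\infty)$ and $\sigma_\chi\ge0$.
* **(A)** $\mathbf a$ is Lipschitz on $\overline\Omega$.

Write $\|\cdot\|_{1/2}$ for the $H^{1/2}$ norm, and put
$$D(x)^2=\int_S\frac{|n(x)-n(y)|^2}{|x-y|^3}\,dS_y .$$
Inserting $n(x)g(x)-n(y)g(y)=(n(x)-n(y))g(x)+n(y)(g(x)-g(y))$ into the Slobodetskii norm shows that (S) is equivalent to
$$\|Dg\|_{L^2(S)}\le C\|g\|_{1/2}\qquad\forall g\in H^{1/2}(S). \tag{2.2}$$
Under (S), therefore, $F(n)$ is a multiplier for every Lipschitz $F$, with norm controlled by the Lipschitz norm of $F$. Where $S$ is the graph of $\Phi$ we have $|n(x)-n(y)|\asymp|\nabla\Phi(x')-\nabla\Phi(y')|$. By a partition of unity, (S) holds if and only if $\nabla\Phi$ is locally a multiplier in each chart of an atlas.

**Remark 2.1.** Condition (S) holds if $S\in C^{1,\nu}$ with $\nu>1/2$, since $D$ is then bounded. It also allows conical points $x_0$ with smooth cross-section, where $D(x)^2\le C/|x-x_0|$ and (2.2) is Hardy's inequality. On the other hand, (S) implies $n\in H^{1/2}(S)$. This excludes polyhedra, and the $C^{1,1/2}$ graph of $\sum_j2^{-3j/2}\cos 2^jx_1$.

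Every non-increasing $\breve\chi$ has $\sigma_\chi\ge0$, because $1+m_\chi(\rho)=\int_0^\infty(-\breve\chi'(t))(1-\cos\rho t)\,dt$. Thus $(1-|x|/\varepsilon)_+^\nu$ satisfies (C) exactly when $\nu>1/2$.

## 3 Reduction to LBDIE system and equivalence theorem

### 3.1 Integral relations in the obstacle

Let $\mathring E$ denote extension by zero, and let $\gamma^*g=g\,dS$ be the adjoint of the trace. Let $\widetilde H^{-1}$ be the space of distributions in $H^{-1}(\mathbb R^3)$ supported in $\overline\Omega$, which is the dual of $H^1(\Omega)$. For $u\in H^1(\Omega)$,
$$\partial_k\mathring Eu=\mathring E\partial_ku-\gamma^*(n_k\gamma u). \tag{3.1}$$
Define $\mathcal A:H^1(\Omega)\to\widetilde H^{-1}$ by $\mathcal Au=\operatorname{div}\mathring E(\mathbf a\nabla u)+\omega^2\mathring E(\kappa u)$.

Put $P(x)=-1/(4\pi|x|)$. Let $\mathbf P$ and $\mathbf P_\chi$ be convolution with $P$ and $\chi P$, followed by restriction to $\Omega$. The Fourier transform of $\chi P$ is $-\sigma_\chi(|\xi|)$.

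Whenever boundary values of $\mathbf a$ occur, we assume that $\mathbf a$ is Lipschitz near $S$. The localized layer potentials of [1] are
$$V_\chi\psi=-\mathbf P_\chi\gamma^*\psi,\qquad W_\chi\varphi=\operatorname{div}\mathbf P_\chi\gamma^*(\mathbf an\varphi).$$
The operator $W_\chi:H^{1/2}(S)\to L^2(\Omega)$ is always bounded. Let $\beta=\frac13\operatorname{tr}\mathbf a$, and let $\mathcal N_\chi$ be the singular volume operator of [1], with kernel $\mathrm{v.p.}\,A_2(x,\partial_x)(\chi P)(x-y)$. Integration by parts gives
$$\beta u+\mathcal N_\chi u=\mathbf P_\chi\mathcal Au-W_\chi\gamma u\quad\text{in }\Omega. \tag{3.2}$$
For non-smooth data, (3.2) defines the left-hand side.

The next lemma develops the positivity argument of [8].

**Lemma 3.1.** *The operator $\mathbf P_\chi:\widetilde H^{-1}\to H^1(\Omega)$ is Fredholm with index zero. It is invertible if $\sigma_\chi\ge0$.*

*Proof.* The restriction of $(1-\Delta)^{-1}$ maps $\widetilde H^{-1}$ isomorphically onto $H^1(\Omega)$, by the Lax–Milgram lemma. It differs from $-\mathbf P_\chi$ by an operator with bounded symbol of size $o(|\xi|^{-2})$, which is compact between these spaces.

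If $\sigma_\chi\ge0$ and $\mathbf P_\chi f=0$, then $\int\sigma_\chi(|\xi|)|\hat f|^2d\xi=0$. Since $\sigma_\chi>0$ at large frequencies and $\hat f$ is analytic, $f=0$. ∎

### 3.2 Integral relations in the exterior domain

Let $V_\omega,W_\omega,\mathcal P_\omega$ be the radiating single layer, double layer and volume potentials of $A_1$, normalized as in [1]. Fix $\alpha>0$. With $\mathcal R=T_1^+-i\alpha\gamma^+$, put
$$\mathcal K_\omega=\mathcal RV_\omega,\qquad \mathcal M_\omega=\mathcal RW_\omega,\qquad\Psi_\omega=\mathcal R\mathcal P_\omega .$$
Green's formula shows that every radiating solution of $A_1u_1=f_1$ satisfies
$$\mathcal K_\omega T_1^-u_1-\mathcal M_\omega\gamma^-u_1=\Psi_\omega f_1. \tag{3.3}$$

A linear change of variables turns $A_1$ into the Helmholtz operator, so the following standard facts apply on Lipschitz domains (see [9]). The exterior Dirichlet problem is uniquely solvable. Its Dirichlet-to-Neumann map $\Lambda:H^{1/2}(S)\to H^{-1/2}(S)$ is bounded, and $-\Lambda$ is the sum of a non-negative and a compact operator. For $\varphi\ne0$ we have $\operatorname{Im}\langle\Lambda\varphi,\bar\varphi\rangle\neq0$ if $\omega\ne0$, and $\langle\Lambda\varphi,\bar\varphi\rangle<0$ if $\omega=0$.

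**Lemma 3.2.** *The operator $\mathcal K_\omega$ is invertible in $H^{-1/2}(S)$, and $\mathcal M_\omega=\mathcal K_\omega\Lambda$.*

*Proof.* The identity is (3.3) with $f_1=0$. The interior problem $A_1w=0$, $\mathcal Rw=h$ is uniquely solvable. Continue $w$ to $\Omega_1$ as the radiating solution with the same trace. Then $w=V_\omega\psi$, where $\psi$ is the jump of $T_1w$, so $\mathcal K_\omega\psi=h$.

If $\mathcal K_\omega\psi=0$, then $V_\omega\psi$ vanishes in $\Omega$, hence in $\Omega_1$. The jump relation gives $\psi=0$. ∎

### 3.3 The LBDIE system and its reduction

Put
$$\mathbb X=H^1(\Omega)\times H^{-1/2}(S)\times H^{1/2}(S),\qquad\mathbb Y=H^1(\Omega)\times H^{1/2}(S)\times H^{-1/2}(S).$$
For $U=(u,\psi,\varphi)\in\mathbb X$, the three rows of $\mathbf M$ are
$$\begin{aligned}
\mathbf M_1U&=\beta u+\mathcal N_\chi u-V_\chi\psi+W_\chi\varphi=\mathbf P_\chi(\mathcal Au+\gamma^*\psi)+W_\chi(\varphi-\gamma u),\\
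\mathbf M_2U&=\gamma\mathbf M_1U+\beta(\varphi-\gamma u),\\
\mathbf M_3U&=\mathcal K_\omega\psi-\mathcal M_\omega\varphi .
\end{aligned}\tag{3.4}$$
In [1] the second row is written as $\gamma\mathcal N_\chi u-\mathcal V_\chi\psi+[(\beta-\mu)I+\mathcal W_\chi]\varphi$, where $\mathcal V_\chi=\gamma V_\chi$ and $-\mu I+\mathcal W_\chi=\gamma W_\chi$. This is the same expression. The form (3.4) has a meaning whenever $\mathbf M_1U\in H^1(\Omega)$.

The LBDIE system of problem (2.1) is
$$\mathbf MU=\big(\mathbf P_\chi\mathring Ef_2,\ \gamma\mathbf P_\chi\mathring Ef_2,\ \Psi_\omega f_1+\mathcal K_\omega\psi_0-\mathcal M_\omega\varphi_0\big). \tag{3.5}$$

Setting $\varphi=\gamma u$ and deleting the second row gives the *reduced operator*
$$\mathbf M_0(u,\psi)=\big(\mathbf P_\chi(\mathcal Au+\gamma^*\psi),\ \mathcal K_\omega\psi-\mathcal M_\omega\gamma u\big).$$
It acts in $H^1(\Omega)\times H^{-1/2}(S)$ and uses no boundary values of $\mathbf a$. Put $Z=\{u\in H_0^1(\Omega):\mathcal Au=0\}$.

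**Theorem 3.3.** *Let $S$ be any Lipschitz interface, let $\mathbf a,\kappa\in L^\infty(\Omega)$, and let $\sigma_\chi\ge0$. Then $\mathbf M_0$ is Fredholm with index zero and kernel $Z\times\{0\}$. Under* (A), *$Z=\{0\}$ and $\mathbf M_0$ is invertible.*

*Proof.* By Lemma 3.2,
$$\mathbf M_0=\operatorname{diag}(\mathbf P_\chi,\mathcal K_\omega)\,\mathcal T,\qquad\mathcal T(u,\psi)=(\mathcal Au+\gamma^*\psi,\ \psi-\Lambda\gamma u). \tag{3.6}$$
The first factor is invertible by Lemmas 3.1 and 3.2. Elimination of $\psi$ reduces $\mathcal T$ to $\mathcal A+\gamma^*\Lambda\gamma:H^1(\Omega)\to\widetilde H^{-1}$. Up to sign, its quadratic form is the one in Section 5 of [1]:
$$\int_\Omega\big(\mathbf a\nabla u\cdot\nabla\bar u-\omega^2\kappa|u|^2\big)dx-\langle\Lambda\gamma u,\overline{\gamma u}\rangle .$$
This form is coercive modulo a compact form, so $\mathcal T$ is Fredholm with index zero.

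On the kernel the form vanishes. Its imaginary part for $\omega\neq0$, or its real part for $\omega=0$, gives $\gamma u=0$. Hence $\psi=0$ and $u\in Z$. The converse inclusion is clear.

Under (A), extend $\mathbf a$ to an elliptic Lipschitz matrix on a connected neighbourhood of $\overline\Omega$. If $u\in Z$, then $\mathring Eu$ is an $H^1$ solution there and vanishes on an open set. Unique continuation holds for real Lipschitz principal coefficients and bounded lower order terms [10, §17.2], so $u=0$. ∎

For $h=(h_1,h_2,h_3)\in\mathbb Y$, formulas (3.4) show that $\mathbf MU=h$ is equivalent to
$$\varphi-\gamma u=d:=\beta^{-1}(h_2-\gamma h_1),\qquad \mathbf M_0(u,\psi)=(h_1-W_\chi d,\ h_3+\mathcal M_\omega d). \tag{3.7}$$

**Theorem 3.4.** *Let $S$ be any Lipschitz interface, let $\sigma_\chi\ge0$, and let* (A) *hold. Then system* (3.5) *has exactly one solution in $\mathbb X$. It equals $(u_2,T_2^+u_2,\gamma u_2)$, where $(u_1,u_2)$ is the unique solution of* (2.1).

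*Proof.* Here $d=0$, so unique solvability follows from (3.7) and Theorem 3.3. By Lemma 3.1, the first equation is equivalent to $\mathcal Au+\gamma^*\psi=\mathring Ef_2$. This means that $A_2u=f_2$ and $T_2^+u=\psi$.

Let $u_1$ be the radiating solution of $A_1u_1=f_1$ with trace $\gamma u-\varphi_0$. By (3.3) and Lemma 3.2, the third equation is equivalent to $T_1^-u_1=\psi-\psi_0$. ∎

## 4 Analysis of the LBDIO

**Theorem 4.1.** *Let* (S), (C) *and* (A) *hold, and let $\kappa\in L^\infty(\Omega)$. Then $\mathbf M:\mathbb X\to\mathbb Y$ is bounded and invertible for every $\omega\in\mathbb R$.*

*If $\mathbf a$ is Lipschitz only near $S$ and measurable elsewhere, then $\mathbf M$ is Fredholm with index zero and kernel $Z\times\{0\}\times\{0\}$.*

*Proof.* Suppose that $W_\chi:H^{1/2}(S)\to H^1(\Omega)$ is bounded. Then (3.7) shows that $\mathbf M$ is obtained from $\mathbf M_0\oplus I$ by composition with isomorphisms, and both assertions follow from Theorem 3.3. We prove this boundedness in three steps. Put
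$$W_{jk}\varphi=\partial_j\mathbf P\gamma^*(n_k\varphi),\qquad W\varphi=\operatorname{div}\mathbf P\gamma^*(\mathbf an\varphi).$$

*Step 1.* On every Lipschitz domain, $W_{jk}-W_{kj}$ and $W_\Delta=\sum_kW_{kk}$ are bounded from $H^{1/2}(S)$ to $H^1(\Omega)$. Indeed, for $G\in H^1(\Omega)$, formula (3.1) gives
$$(W_{jk}-W_{kj})\gamma G=\mathbf P(\partial_j\mathring E\partial_kG-\partial_k\mathring E\partial_jG),\qquad W_\Delta\gamma G=\mathbf P\operatorname{div}\mathring E\nabla G-G,$$
and $\mathbf P:\widetilde H^{-1}\to H^1(\Omega)$ is bounded.

*Step 2.* Since $|n|=1$,
$$\partial_j\mathbf P\gamma^*g=\sum_k(W_{jk}-W_{kj})(n_kg)+W_\Delta(n_jg).$$
By (S) and Step 1, this has $H^1(\Omega)$ norm at most $C\|g\|_{1/2}$. Taking $g=(\mathbf an)_j\varphi$ and summing over $j$ shows that $W$ is bounded.

*Step 3.* The symbol of $\mathbf P_\chi-\mathbf P$ is $-m_\chi(|\xi|)|\xi|^{-2}$. Hence
$$\|\nabla(W_\chi-W)\varphi\|^2_{L^2(\Omega)}\le C\int_0^\infty|m_\chi(\rho)|^2\int_{|\xi|=\rho}\big|\widehat{\gamma^*(\mathbf an\varphi)}\big|^2dS_\xi\,d\rho. \tag{4.1}$$
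By (S) and Theorem A.1, the inner integral is at most $C\|\varphi\|_{1/2}^2$, uniformly in $\rho$. By (C) and Plancherel's theorem, $m_\chi\in L^2(0,\infty)$. So $W_\chi$ is bounded. ∎

**Corollary 4.2.** *On any Lipschitz obstacle, if $\sigma_\chi\ge0$ and* (A) *holds, the following are equivalent:*

1. *$W_\chi:H^{1/2}(S)\to H^1(\Omega)$ is bounded;*
2. *$\mathbf M$ maps $\mathbb X$ into $\mathbb Y$;*
3. *$\mathbf MU=h$ has a solution $U\in\mathbb X$ for every $h\in\mathbb Y$;*
4. *$\mathbf M:\mathbb X\to\mathbb Y$ is an isomorphism.*

*Proof.* We have seen that 1 implies 4, and 4 implies 2 and 3. Let $d\in H^{1/2}(S)$. Under 2 take $U=(0,0,d)$, and under 3 take $h=(0,\beta d,0)$ in (3.7). In both cases $W_\chi d\in H^1(\Omega)$. The closed graph theorem gives 1. ∎

## 5 Necessity of the conditions

In part (i) below we assume that
$$m_\chi(\rho)=O(\rho^{-s})\quad\text{as }\rho\to\infty,\ \text{ for some }s>1/2. \tag{5.1}$$
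This implies $\breve\chi'\in L^2$. It holds whenever $\breve\chi'$ has bounded variation, and in particular for all the cut-offs of [1].

**Theorem 5.1.**

(i) *Fix a Lipschitz obstacle and a cut-off satisfying $\sigma_\chi\ge0$ and* (5.1). *Then $\mathbf M:\mathbb X\to\mathbb Y$ is an isomorphism for all $\mathbf a$ satisfying* (A) *if and only if* (S) *holds. If* (S) *fails, all four properties in Corollary 4.2 fail for every constant positive definite $\mathbf a$ outside a proper linear subspace of the symmetric matrices.*

(ii) *A cut-off makes $\mathbf M:\mathbb X\to\mathbb Y$ an isomorphism on every ball, with $\mathbf a=I$, if and only if it satisfies* (C).

(iii) *For each $\omega\ne0$ there are a ball $\Omega$ and a matrix $\mathbf a\in\bigcap_{\nu<1}C^{0,\nu}(\overline\Omega)$, equal to $I$ near $S$, such that $\mathbf M$ with $\kappa=1$ has a non-trivial kernel.*

*Proof.* Sufficiency in (i) and (ii) is contained in Theorem 4.1.

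(i) The map $\gamma^*:L^2(S)\to H^{-s}(\mathbb R^3)$ is bounded for $s>1/2$. By (4.1) and (5.1), $W_\chi-W$ is therefore bounded into $H^1(\Omega)$ on every Lipschitz domain. So, for constant $\mathbf a$, property 1 of Corollary 4.2 is equivalent to boundedness of $W=\sum a_{jk}W_{jk}$. The symmetric matrices with this property form a linear subspace.

Suppose this subspace contains all symmetric matrices. By Step 1 above, every $W_{jk}$ is then bounded, in any orthonormal coordinates. Choose coordinates in which $\Omega$ lies locally below the graph of $\Phi$, and extend $\Phi$ to a Lipschitz function on $\mathbb R^2$. On the graph, $n_3\,dS=dz$. For $\varphi$ supported in a small disc, the potential
$$v(y)=\int_{\mathbb R^2}P\big((z,\Phi(z))-y\big)\varphi(z)\,dz$$
satisfies $\partial_jv=W_{j3}\varphi$ in $\Omega$. Hence $\|\nabla^2v\|_{L^2(\Omega)}\le C\|\varphi\|_{1/2}$.

The part of $\{y_3<\Phi(y')\}$ outside the chart is at a positive distance from the support of the density. There $|\nabla^2v(y)|\le C(1+|y|)^{-3}\|\varphi\|_{L^2}$. Theorem B.1 now gives $\|\varphi\nabla\Phi\|_{1/2}\le C\|\varphi\|_{1/2}$. This holds near every point of $S$, which is (S).

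(ii) *Necessity of $\breve\chi'\in L^2$.* Let $\Omega=B_R$, with $\operatorname{supp}\breve\chi\subset[0,R/2]$. For $r=|y|<R$,
$$\int_{|x|=R}\frac{\chi(x-y)}{4\pi|x-y|}\,dS_x=\frac R{2r}\int_{R-r}^{\infty}\breve\chi(t)\,dt .$$
Applying $R^2\partial_RR^{-2}$ to this identity gives
$$\mathbf M_1(0,0,1)=W_\chi1=-\frac R{2r}\,\breve\chi(R-r)-\frac1{2r}\int_{R-r}^\infty\breve\chi(t)\,dt .$$
This function belongs to $H^1(B_R)$ only if $\breve\chi'\in L^2$.

*Necessity of $\sigma_\chi\ge0$.* After dilation to the unit ball, the quadratic form of $-\mathbf P_\chi$ on $B_R$ is a positive multiple of
$$q_R(f)=\int\big(1+m_\chi(|\xi|/R)\big)|\xi|^{-2}|\hat f(\xi)|^2d\xi,\qquad f\in\widetilde H^{-1}(B_1).$$
For $|\xi|\le1$ we have $|\hat f(\xi)|\le C\|f\|_{H^{-1}}$. Also, $m_\chi$ is continuous and vanishes at infinity. So $q_R$ is norm continuous in $R>0$, and as $R\to0$ it converges in norm to the coercive form $\int|\xi|^{-2}|\hat f|^2d\xi$.

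Suppose that $\sigma_\chi$ takes a negative value. By density, some $f\in C_c^\infty(\mathbb R^3)$ has $\int\sigma_\chi|\hat f|^2d\xi<0$. Hence $q_R$ takes negative values for large $R$. For some $R$, the infimum of $q_R$ on the unit sphere is therefore zero.

On this ball $-\mathbf P_\chi$ is non-negative, Fredholm and not coercive, so $\mathbf P_\chi f=0$ for some $f\ne0$. The operator $\mathcal T$ in (3.6) does not involve $\chi$ and is invertible. With $(u,\psi)=\mathcal T^{-1}(f,0)$ we obtain $\mathbf M(u,\psi,\gamma u)=0$.

(iii) Filonov [11] constructed a positive definite matrix $\mathbf g$ on $\mathbb R^3$, Hölder continuous of every order less than one, a number $\lambda>0$ and a function $0\ne u\in C_c^\infty$ such that $-\operatorname{div}(\mathbf g\nabla u)=\lambda u$. Dilate so that $\lambda=\omega^2$. Interpolate $\mathbf g$ to $I$ outside a neighbourhood of $\operatorname{supp}u$, and take a large ball $\Omega$. Then $u\in Z$ and $\mathbf M(u,0,0)=0$. ∎

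**Remark 5.2.** Part (i) concerns validity for all media, and special media may need less. For scalar $\mathbf a$ we have $W\varphi=W_\Delta(\beta\varphi)$. So, under (A), (5.1) and $\sigma_\chi\ge0$, the operator $\mathbf M$ is then invertible on every Lipschitz obstacle. We have not proved necessity of (S) for a fixed cut-off that satisfies (C) but not (5.1).

## Appendix A. Spherical means of surface densities

**Theorem A.1.** *If* (S) *holds, then*
$$\sup_{\rho>0}\int_{|\xi|=\rho}|\widehat{\gamma^*g}(\xi)|^2\,dS_\xi\le C\|g\|_{1/2}^2 .$$

*Proof.* The case $\rho\le1$ is trivial, so let $\rho>1$. Cover the sphere by finitely many caps of angular radius $\varepsilon\le1/20$, where $\varepsilon$ will depend only on $S$. Fix a cap and rotate its centre to the direction $e_3$.

Let $\mathcal H$ be the space of functions
$$v(x)=\int_{|\xi'|\le\varepsilon\rho}e^{i(\xi'\cdot x'+\lambda x_3)}f(\xi')\,d\xi',\qquad\lambda=\sqrt{\rho^2-|\xi'|^2},\quad f\in L^2 .$$
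The norm $\|v\|_*=\|v(\cdot,x_3)\|_{L^2(\mathbb R^2)}=2\pi\|f\|_{L^2}$ does not depend on $x_3$. Let $\mathcal C$ be the best constant in
$$\Big|\int_Sgv\,dS\Big|\le\mathcal C\|g\|_{1/2}\|v\|_*,\qquad g\in H^{1/2}(S),\ v\in\mathcal H .$$
It is finite for each $\rho$. By duality, it suffices to bound it independently of $\rho$.

We have $\nabla v=i\rho(ve_3+\varepsilon\tilde v)$, where $\tilde v_k\in\mathcal H$ and $\|\tilde v_k\|_*\le\|v\|_*$. Consequently
$$\|v\|_{H^1(\Omega)}\le C\rho\|v\|_*,\qquad\|v\|^2_{L^2(S)}\le C\|v\|_{L^2(\Omega)}\|v\|_{H^1(\Omega)}\le C\rho\|v\|_*^2. \tag{A.1}$$
Put $p=n\times e_3$. Using a fixed smooth function of $|p|$ with values in $[0,1]$, split $g=g_1+g_2$ so that $g_1=0$ where $|p|\le1/40$ and $g_2=0$ where $|p|\ge1/20$.

*Step 1: oblique incidence.* Put $G=g_1p/|p|^2$. By (S), both $G$ and $G\times n$ have $H^{1/2}$ norm at most $C\|g\|_{1/2}$. Moreover,
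$$g_1v=(i\rho)^{-1}G\cdot(n\times\nabla v)-\varepsilon(G\times n)\cdot\tilde v .$$
Extending $G$ to $H^1(\Omega)$, we have $\int_SG\cdot(n\times\nabla v)\,dS=-\int_\Omega\operatorname{curl}G\cdot\nabla v\,dx$. Hence
$$\Big|\int_Sg_1v\,dS\Big|\le(C+C_1\varepsilon\,\mathcal C)\|g\|_{1/2}\|v\|_*, \tag{A.2}$$
where $C_1$ depends only on $S$. Fix $\varepsilon$ with $C_1\varepsilon\le1/2$.

*Step 2: a Hardy inequality.* For $x\in S$ define
$$Y_x=\{y\in S:|y_3-x_3|>|y-x|/10\},\qquad\tau(x)=\min\{1,\operatorname{dist}(x,Y_x)\}.$$
The function $\tau$ is upper semicontinuous. Suppose that $|p(x)|\le1/20$ and $y\in Y_x$, and put $r=|y-x|$. Then $|(y-x)\cdot n(x)|\ge r/25$.

If $r$ is small, we may use a chart with graph function $\Phi$. Morrey's inequality and the boundedness of $\nabla\Phi$ give
$$\begin{aligned}\frac r{25}&\le|\Phi(y')-\Phi(x')-\nabla\Phi(x')\cdot(y'-x')|\\&\le Cr\Big(r^{-2}\int_{B(x',r)}|\nabla\Phi-\nabla\Phi(x')|^4\Big)^{1/4}\le Cr\big(rD(x)^2\big)^{1/4}.\end{aligned}$$
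So $1/\tau\le C(1+D^2)$ almost everywhere on $\{|p|\le1/20\}$. By (2.2),
$$\Big|\int_Sg_2v\,dS\Big|\le C\|g\|_{1/2}\Big(\int_S\tau|v|^2dS\Big)^{1/2}. \tag{A.3}$$

*Step 3: normal incidence.* We claim that $\int_S\tau|v|^2dS\le C\|v\|_*^2$. The set $\{\tau<10/\rho\}$ is handled by (A.1). The rest of $S$ is the union of the sets $S_r=\{10r\le\tau<20r\}$, where $r=2^j/\rho$, $j\ge0$, and $r\le1/10$.

For each such $r$, partition space into congruent cubes $Q$ of diameter $r/10$. If $Q$ meets $S_r$, choose $x^Q\in Q\cap S_r$ and put
$$T_Q=\{y:\ |y'-(x^Q)'|\le r,\ \ r\le y_3-x_3^Q\le2r\}.$$
Points $z\in S\cap B(x^Q,3r)$ satisfy $|z_3-x_3^Q|\le3r/10$. Hence $r/2\le\operatorname{dist}(y,S)\le3r$ for $y\in T_Q$. It follows that the sets $T_Q$ have bounded overlap *over all cubes and all scales*. They lie in a fixed horizontal slab $\Pi$ containing the unit neighbourhood of $S$, and $\|v\|_{L^2(\Pi)}\le C\|v\|_*$.

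Choose a real $\zeta\in C_c^\infty(\{|\xi'|<1/10\})$ equal to $1$ for $|\xi'|\le1/20$, and put
$$K(z)=(2\pi)^{-2}\int e^{i(\xi'\cdot z'+\lambda z_3)}\zeta(\xi'/\rho)\,d\xi'.$$
For $|z_3|\le3|z'|$, the gradient of the phase has size at least $c|z|$. Integration by parts gives
$$|K(z)|\le C\rho^2(1+\rho|z|)^{-4}\qquad\text{for }|z_3|\le3|z'|. \tag{A.4}$$

For each $t$ we have $v(x)=\int K(x-(y',t))v(y',t)\,dy'$. Average this identity over $t\in[x_3^Q+r,x_3^Q+2r]$, and write
$$v=v_Q+e_Q,\qquad v_Q=r^{-1}K*(1_{T_Q}v).$$

Any two points $x,\tilde x\in Q\cap S_r$ satisfy $|x_3-\tilde x_3|\le|x-\tilde x|/10$. Consider the operator $Th=\int K(\cdot-(y',t))h(y')\,dy'$ from $L^2(\mathbb R^2)$ to $L^2(Q\cap S_r)$. The kernel of $TT^*$ is $K(x-\tilde x)$ with $\zeta^2$ in place of $\zeta$, so it obeys (A.4). Schur's test gives $\|T\|\le C$. Therefore
$$r\int_{Q\cap S_r}|v_Q|^2dS\le C\int_{T_Q}|v|^2dy .$$
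By bounded overlap, these terms have sum at most $C\|v\|_*^2$.

For $x\in Q$, the points $y$ that contribute to $e_Q(x)$ satisfy $|y'-x'|\ge0.9r$ and $|y_3-x_3|\le2.1r$. By (A.4) and the Cauchy–Schwarz inequality,
$$|e_Q(x)|^2\le Cr^{-3}\rho^{-4}\int_{\Pi\setminus B(x,r/2)}|x-y|^{-4}|v(y)|^2dy .$$
Since $\int_{S\setminus B(y,r/2)}|x-y|^{-4}dS_x\le Cr^{-2}$, we obtain
$$r\sum_Q\int_{Q\cap S_r}|e_Q|^2dS\le C(\rho r)^{-4}\|v\|_*^2 .$$
This is summable over $r=2^j/\rho$, which proves the claim.

Now (A.2) and (A.3) give $\mathcal C\le C+\mathcal C/2$. ∎

## Appendix B. Recovering the interface from a single layer potential

Let $\Phi:\mathbb R^2\to\mathbb R$ have Lipschitz constant at most $L$. Put $X(z)=(z,\Phi(z))$, and let $G^+$ and $G^-$ be the open regions above and below the graph. We write $\langle h\rangle_B$ for the mean of $h$ over $B$.

**Theorem B.1.** *Let $\varphi\in H^{1/2}(\mathbb R^2)$ have compact support, and let $v(y)=\int P(X(z)-y)\varphi(z)\,dz$. Then*
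$$\|\varphi\nabla\Phi\|_{1/2}\le C_L\big(\|\nabla^2v\|_{L^2(G^-)}+\|\varphi\|_{1/2}\big).$$

No regularity of $\nabla\Phi$ is assumed beforehand. The proof uses the absolutely convergent integral
$$F_\Phi(y)=\int_{\mathbb R^2}\nabla^2P(X(z)-y)\,dz,\qquad y\in G^-,$$
which is real analytic in $y$.

Our first lemma is a special case of the classification of null quadrature domains [12]. We give a direct proof by the usual blow-up method for the obstacle problem. It uses one standard consequence of the boundary Harnack principle [13, Ch. 11]: two positive harmonic functions in $G^+$ that vanish continuously on the graph are proportional.

**Lemma B.2.** *$F_\Phi\equiv0$ if and only if $\Phi$ is affine.*

*Proof.* If $\Phi$ is affine, the components containing a tangential derivative integrate to zero. The remaining component vanishes because $P$ is harmonic.

Conversely, let $F_\Phi\equiv0$. Define $w(y)$ as the integral over $z$ of $P(X(z)-y)$ minus its first order Taylor polynomial in $y$ at a fixed point of $G^-$. Then $w$ is continuous, $w=0$ in $G^-$, and
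$$\Delta w=\partial_31_{G^+}.$$
For $y\in G^+$, put $t=y_3-\Phi(y')$. Comparison with the point $y-2te_3\in G^-$ gives
$$|\nabla w(y)|\le C\int t\,(t+|z-y'|)^{-3}dz\le C .$$
Thus $w$ is Lipschitz.

Let $c_*=\inf_{G^+}\partial_3w$. Take a minimizing sequence of points. Translate and dilate so that each point becomes $e_3$ and the graph passes through the origin, scaling $w$ so as to preserve its gradient. A subsequence converges locally uniformly to a pair $(\Phi_\infty,w_\infty)$ with the same properties.

Above the limiting graph, the harmonic function $\partial_3w_\infty$ attains its minimum $c_*$ at $e_3$. Hence $w_\infty=c_*(y_3-\Phi_\infty(y'))_+$. Since $w_\infty$ is subharmonic and not constant, the maximum principle gives $c_*>0$. Consequently $w\ge c_*(y_3-\Phi(y'))_+$.

Put $\Theta(y)=\int_{-\infty}^{y_3}w(y',t)\,dt$, so that $\Delta\Theta=1_{G^+}$. For $k=1,2$, the function $\partial_k\Theta$ is harmonic in $G^+$, and
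$$|\partial_k\Theta|\le C(y_3-\Phi(y'))_+\le C'w .$$
Apply the proportionality statement to $w$ and $(C'+1)w+\partial_k\Theta$. It gives $\partial_k\Theta=c_kw$. Taking Laplacians, $\partial_k1_{G^+}=c_k\partial_31_{G^+}$, that is, $\partial_k\Phi=-c_k$. ∎

We use the flatness numbers of Dorronsoro and Jones, as in [5]:
$$b_\Phi(x,r)=\inf_{\ell\text{ affine}}r^{-1}\big\langle|\Phi-\ell|^2\big\rangle_{B(x,r)}^{1/2}.$$
Fix a non-zero real radial $\eta\in C_c^\infty(B_1)$ with $\int\eta=0$, and put $\eta_r=r^{-2}\eta(\cdot/r)$. Let $B^*\subset\mathbb R^3$ be the ball with centre $-e_3$ and radius $1/(4L+8)$.

**Lemma B.3.** *For every $\delta>0$ there is $C_\delta=C(\delta,L)$ such that, whenever $\Phi(0)=0$,*
$$|\eta*\nabla\Phi(0)|\le C_\delta\|F_\Phi\|_{L^2(B^*)}+\delta\sum_{j\ge0}2^{-3j/4}b_\Phi(0,2^j).$$

*Proof.* Otherwise there are functions $\Phi_i$ for which
$$t_i:=|\eta*\nabla\Phi_i(0)|>i\,\|F_{\Phi_i}\|_{L^2(B^*)}+\delta\sum_j2^{-3j/4}b_{\Phi_i}(0,2^j). \tag{B.1}$$
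The numbers $t_i$ are bounded. Along a subsequence, $\Phi_i\to\ell$ locally uniformly, and dominated convergence gives $F_\ell=0$ on $B^*$. By analyticity and Lemma B.2, $\ell$ is affine.

Let $\ell_i$ be the best affine approximation to $\Phi_i$ in $L^2(B_1)$. Then $\ell_i\to\ell$. Put $\vartheta_i=(\Phi_i-\ell_i)/t_i$. By (B.1), $b_{\Phi_i}(0,2^j)\le\delta^{-1}2^{3j/4}t_i$. Comparing the best approximations on successive dyadic discs gives
$$\langle|\vartheta_i|^2\rangle_{B_R}^{1/2}\le C\delta^{-1}R^{7/4},\qquad R\ge1. \tag{B.2}$$
A further subsequence converges weakly in $L^2_{loc}$ to some $\vartheta$. The limit satisfies (B.2) and $|(\nabla\eta)*\vartheta(0)|=1$.

For large $i$ we have $F_{\ell_i}=0$ on $B^*$. Hence, for $y\in B^*$,
$$\frac{F_{\Phi_i}(y)}{t_i}=\int\vartheta_i(z)\int_0^1\partial_3\nabla^2P\big((z,(1-s)\ell_i(z)+s\Phi_i(z))-y\big)\,ds\,dz .$$
The inner integral is bounded by $C(1+|z|)^{-4}$ and converges locally uniformly in $z$. By (B.2), the contribution of $|z|>R$ is $O(R^{-1/4})$, uniformly in $i$. By (B.1), the left side tends to zero in $L^2(B^*)$. Therefore
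$$\int\vartheta(z)\,\partial_3\nabla^2P\big((z,\ell(z))-y\big)\,dz=0 .$$
This holds on $B^*$, and by analyticity everywhere below the graph of $\ell$.

Let $\nu$ be the unit normal of this plane. Take the $\nu\nu$ component of the last identity, with $y$ on the parallel plane at distance one. In Euclidean coordinates on the plane it reads $k*\vartheta=0$. Here $|k(z)|\le C(1+|z|)^{-4}$ and, up to a non-zero constant,
$$\hat k(\xi)=|\xi|e^{-|\xi|}\big(\nu_3|\xi|\pm i\,\xi\cdot e_3^{\rm tan}\big),$$
where $e_3^{\rm tan}$ is the tangential part of $e_3$.

Since $\nu_3\ne0$, the function $\hat k$ is smooth and non-zero for $\xi\ne0$. Every $\zeta$ with $\hat\zeta\in C_c^\infty(\mathbb R^2\setminus\{0\})$ is thus the convolution of $k$ with a Schwartz function. Fubini's theorem, justified by (B.2), gives $\zeta*\vartheta=0$. So $\hat\vartheta$ is supported at the origin and $\vartheta$ is a polynomial. By (B.2) it is affine. Then $(\nabla\eta)*\vartheta=\eta*\nabla\vartheta=0$, a contradiction. ∎

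*Proof of Theorem B.1.* Put $g=\varphi\nabla\Phi\in L^2(\mathbb R^2)$.

*Step 1: a weak oscillation.* For $h\in L^2_{loc}$ define
$$o_h(x,r)=\sup\Big\{\Big|\int h(x+rz)\zeta(z)\,dz\Big|:\ \zeta\in H_0^1(B_1),\ \int\zeta=0,\ \|\nabla\zeta\|_{L^2}\le1\Big\}.$$
It has three properties:
$$o_h(x,r)\le C\inf_c\langle|h-c|^2\rangle_{B(x,r)}^{1/2},\qquad b_\Phi(x,r)\le C\,o_{\nabla\Phi}(x,r), \tag{B.3}$$
$$\int o_h(x,r)^2dx\le C\int\min\{r|\xi|,(r|\xi|)^{-1}\}^2|\hat h(\xi)|^2d\xi. \tag{B.4}$$

The first is immediate. For the second, scale to $x=0$, $r=1$, and let $c$ be a fixed smooth weighted mean of $\nabla\Phi$ over $B_1$. Then $\|\nabla\Phi-c\|_{H^{-1}(B_1)}\le Co_{\nabla\Phi}(0,1)$. Apply Nečas's inequality $\|f-\langle f\rangle_{B_1}\|_{L^2(B_1)}\le C\|\nabla f\|_{H^{-1}(B_1)}$ to $f=\Phi-c\cdot z$.

For (B.4), split $h$ at frequency $1/r$. Use Poincaré's inequality for the low frequency part. Write the high frequency part as $\operatorname{div}H$, with $|\hat H|=|\hat h|/|\xi|$ on $|\xi|>1/r$, and integrate by parts.

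*Step 2: a pointwise inequality.* Put
$$s(x,r)=\langle|\varphi-\varphi(x)|^2\rangle_{B(x,r)}^{1/2},\qquad B^*_{x,r}=X(x)+rB^*.$$
Since $|g-\varphi(x)\nabla\Phi|\le L|\varphi-\varphi(x)|$, the inequalities (B.3) give
$$|\varphi(x)|\,b_\Phi(x,r)\le C\big(o_g(x,r)+s(x,r)\big),\qquad|\eta_r*g(x)|\le|\varphi(x)|\,|\eta_r*\nabla\Phi(x)|+Cs(x,r).$$
For $y\in B^*_{x,r}$ we also have
$$r\,|\nabla^2v(y)-\varphi(x)F_\Phi(y)|\le Cr\int\frac{|\varphi(z)-\varphi(x)|}{(r+|z-x|)^3}\,dz\le C\sum_{j\ge0}2^{-j}s(x,2^jr).$$
Apply Lemma B.3 to $z\mapsto(\Phi(x+rz)-\Phi(x))/r$, and multiply by $|\varphi(x)|$. This yields
$$|\eta_r*g(x)|\le C_\delta\,r\langle|\nabla^2v|^2\rangle_{B^*_{x,r}}^{1/2}+\sum_{j\ge0}2^{-3j/4}\big(C_\delta\,s(x,2^jr)+C\delta\,o_g(x,2^jr)\big), \tag{B.5}$$
where $C$ does not depend on $\delta$.

*Step 3: absorption.* For $\varepsilon>0$ define
$$\|H\|_\varepsilon^2=\int_0^\infty\!\!\int_{\mathbb R^2}|H(x,r)|^2\frac{dx\,dr}{r\max\{r,\varepsilon\}},\qquad[g]_\varepsilon^2=\int\min\{|\xi|,\varepsilon^{-1}\}|\hat g(\xi)|^2d\xi .$$
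The truncation ensures that $[g]_\varepsilon<\infty$. The following estimates are uniform in $\varepsilon$.

* A change of variable gives $\|H(\cdot,2^j\cdot)\|_\varepsilon\le2^{j/2}\|H\|_\varepsilon$.
* Plancherel's theorem gives $\|\eta_r*g\|_\varepsilon\ge c[g]_\varepsilon$, and (B.4) gives $\|o_g\|_\varepsilon\le C[g]_\varepsilon$.
* Fubini's theorem gives $\|s\|_\varepsilon^2\le C\iint|\varphi(x)-\varphi(z)|^2|x-z|^{-3}dx\,dz\le C\|\varphi\|_{1/2}^2$.
* If $y\in B^*_{x,r}$, then $r\asymp\Phi(y')-y_3$ and $|x-y'|\le r$. By Fubini's theorem, the first term on the right of (B.5) has norm at most $CC_\delta\|\nabla^2v\|_{L^2(G^-)}$.

Since $\sum_j2^{-3j/4}2^{j/2}<\infty$, inequality (B.5) implies
$$[g]_\varepsilon\le C_\delta'\big(\|\nabla^2v\|_{L^2(G^-)}+\|\varphi\|_{1/2}\big)+C\delta\,[g]_\varepsilon .$$
Choose $\delta$ with $C\delta\le1/2$, absorb the last term, and let $\varepsilon\to0$. Together with $\|g\|_{L^2}\le L\|\varphi\|_{L^2}$, this proves the theorem. ∎
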